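\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\scrA}{{\mathscr A}}
\newcommand{\scrG}{{\mathscr G}}
\newcommand{\scrN}{{\mathscr N}}
\newcommand{\scrO}{{\mathscr O}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title[Jumps of Gauss maps]{Jumps of Gauss maps\\ and the rigidity of the Jacobian locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

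\keywords{Gauss map, abelian variety, conormal variety, theta divisor, Schottky problem.}

\begin{abstract}
We show that no Jacobian of a smooth curve can be deformed out of the Jacobian locus without raising the degree of its Gauss map. Thus the nonhyperelliptic Jacobians, and likewise the hyperelliptic ones, form a connected component of their Gauss stratum. Codogni and Kr\"amer had obtained them as irreducible components. The proof extends their jump criterion from divisors to local complete intersections of any codimension and, under a reducedness condition, to singular loci which are not of general type. We also show that the criterion without hypotheses is false: in every dimension $g\geq 3$, an irreducible ample divisor can acquire an elliptic curve of singularities while its Gauss degree stays constant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

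The degree of the Gauss map of a subvariety of an abelian variety counts the smooth points at which a general invariant one-form is conormal to the subvariety. Codogni and Kr\"amer~\cite{CK} proved that it cannot increase under specialization, and that for divisors it drops when the singular locus gains a component of general type. They deduced that it cuts out the Jacobian locus near a general Jacobian, as conjectured in~\cite{CGS}. We extend their criterion to higher codimension and to components with a positive dimensional stabilizer, and we give examples which mark the limits of both extensions. As an application we find that the degree cuts out the Jacobian locus near \emph{every} Jacobian. We work over $\bbC$. By the Lefschetz principle, theorems~\ref{thm:jump} and~\ref{thm:schottky} then hold over any algebraically closed field of characteristic zero.

\subsection{The jump criterion}

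Let $A$ be an abelian variety of dimension $g$, and put $V=H^0(A,\Omega^1_A)$. For a reduced equidimensional closed subscheme $X\subsetneq A$, let $\Lambda_X\subset A\times V$ be the closure of the conormal bundle to its smooth locus. The \emph{Gauss map} is the projection
\[
 \gamma_X:\quad \bbP\Lambda_X\;\longrightarrow\;\bbP V .
\]
Its source and target have dimension $g-1$, and $\deg(\gamma_X)$ is the number of points in a general fiber. A nonzero vector $v\in\Lie(A)=V^\vee$ defines a hyperplane in $\bbP V$. Adapting a term from~\cite{SVGauss}, we call the schematic preimage $G_v\subset \bbP\Lambda_X$ of this hyperplane the \emph{Gauss divisor} of $v$.

\begin{defn}
The vector $v$ is \emph{admissible} for $X$ if $\dim G_v\leq g-2$ and $G_v$ is generically reduced along each of its irreducible components that lies over $\Sing(X)$.
\end{defn}

Now let $A\to S$ be an abelian scheme over a smooth curve, and fix a point $0\in S$. By a \emph{family of subvarieties} we mean a closed subscheme $X\subsetneq A$ which is flat over $S$ with reduced equidimensional fibers. An irreducible component of $\Sing(X_0)$ is called \emph{new} if it does not lie in the closure of $\bigcup_{s\neq 0}\Sing(X_s)$.

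\begin{thm}\label{thm:jump}
Let $X\subset A$ be a family of subvarieties. Let $Z$ be a new component of $\Sing(X_0)$ at whose general point $X_0$ is a local complete intersection. Assume one of the following:\smallskip

\noindent (a) $Z$ is of general type.\smallskip

\noindent (b) All components of a general fiber $X_s$ are of general type, and for each nonzero abelian subvariety $B\subset A_0$ with $Z+B=Z$, some $v\in\Lie(B)$ is admissible for $X_0$.\smallskip

\noindent Then $\deg(\gamma_{X_0})<\deg(\gamma_{X_s})$ for all $s\neq 0$ in a Zariski neighborhood of $0$.
\end{thm}

For divisors, case (a) is~\cite[th.~1.2]{CK}. Its extension to higher codimension is a short argument of Kleiman and Thorup~\cite{KT}, and the main new point is case (b). The complete intersection hypothesis cannot be omitted, even for an isolated Cohen-Macaulay singularity (example~\ref{ex:determinantal}). One might hope that at least for ample divisors no condition on $Z$ is needed. This is false as well:

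\begin{thm}\label{thm:example}
For every $g\geq 3$ there is a family of irreducible ample divisors $D_s$ on an abelian variety of dimension $g$ such that $\Sing(D_s)$ is finite for $s\neq 0$, the locus $\Sing(D_0)$ is an elliptic curve, and $\deg(\gamma_{D_s})$ is independent of $s$.
\end{thm}

\subsection{Application to the Schottky problem}

Let $\scrA_g$ be the moduli space of principally polarized abelian varieties (ppav's). The Gauss loci
\[
 \scrG_d\;=\;\{(A,\Theta)\in\scrA_g\mid \deg(\gamma_\Theta)\leq d\}
\]
are closed by~\cite[cor.~6.1]{CK}. For the Jacobian of a smooth curve, the Gauss degree is $2^{g-1}$ if the curve is hyperelliptic and $\binom{2g-2}{g-1}$ otherwise~\cite{Andreotti}. By~\cite[cor.~1.3]{CK} both kinds of Jacobians are dense in an irreducible component of the corresponding Gauss locus. We show that no other component passes through any of them:

\begin{thm}\label{thm:schottky}
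For every $g\geq 3$ we have:\smallskip

\noindent (a) The Jacobians of smooth nonhyperelliptic curves form a connected component of $\scrG_d\setminus\scrG_{d-1}$ for $d=\binom{2g-2}{g-1}$.\smallskip

\noindent (b) The Jacobians of smooth hyperelliptic curves form a connected component of $\scrG_d\setminus\scrG_{d-1}$ for $d=2^{g-1}$.
\end{thm}

So if a family of ppav's over a connected base contains one Jacobian, its Gauss degree is constant if and only if all members are Jacobians of the same kind. In (a) the component cannot be replaced by the whole stratum, which contains non-Jacobians for all $g\geq 4$ by~\cite[sect.~4]{CGS} and~\cite[cor.~1]{Podelski}. The Andreotti-Mayer loci
\[
 \scrN_c\;=\;\{(A,\Theta)\in\scrA_g\mid \dim\Sing(\Theta)\geq c\}
\]
do not isolate Jacobians in this way: for $g=4$ the two components of $\scrN_0$ meet at nonhyperelliptic Jacobians. Part (b) can also be deduced from~\cite[th.~1.2]{CK} and the recent characterization of hyperelliptic Jacobians in~\cite{HJ}, which we do not use.

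The obstacle to proving (a) with the criterion of~\cite{CK} comes from double covers $\pi:C\to E$ of elliptic curves. For $g\geq 5$ their theta divisor is singular along $\pi^*\Pic^2(E)+W_{g-5}$, and this component is not of general type. We will see that theorem~\ref{thm:jump}(b) applies to it.

The same theorem weakens the hypothesis under which~\cite[cor.~6.3]{CK} recognizes components of $\scrN_c$ as components of Gauss loci (corollary~\ref{cor:AM}). We do not know whether this conclusion holds for all components of $\scrN_c$. By theorem~\ref{thm:example}, a proof would have to use more about theta divisors than their ampleness.

\subsection{Outline of the proofs}

As in~\cite{CK}, we study the extra components in the limit of the conormal varieties $\Lambda_{X_s}$. In section~\ref{sec:specialization} we show that $\Lambda_Z$ is one of them. If $Z$ is stable under an abelian subvariety $B\neq 0$, this component has degree zero, so we must find another. Suppose that there is none of positive degree. In section~\ref{sec:stabilizer} we rescale the tautological one-form and obtain a closed rational one-form on a finite cover of an orbit of a minimal stabilizer. Admissibility forces its poles to be simple, while its periods come from the abelian variety. Hence the form is translation invariant, which contradicts the choice of the scale. The examples in section~\ref{sec:example} are designed so that this form has poles of higher order. In section~\ref{sec:schottky} we verify admissibility for Jacobians and conclude with the heat equation, following Andreotti and Mayer~\cite{AM}, and with Green's theorem on quadrics of rank four~\cite{Green}.

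\section{Lagrangian specialization for complete intersections}\label{sec:specialization}

Let $X\subset A$ be a family of subvarieties. After shrinking $S$ we may identify the relative cotangent bundle with $A\times V$. Let $\Lambda_{X/S}\subset A\times V$ be the closure of the union of the conormal bundles to the smooth loci of the fibers. We use two known facts.

The first is the principle of Lagrangian specialization, see~\cite{FKM} and~\cite[lemma~2.3, prop.~2.4, lemma~5.1]{CK}. The fiber of $\Lambda_{X/S}$ over $0$ has the underlying cycle
\[
 \Lambda_{X_0}+\sum_Z m_Z\Lambda_Z\qquad\text{with}\qquad m_Z\geq 0,
\]
a finite sum over irreducible subvarieties $Z\subset\Sing(X_0)$. For all $s\neq 0$ near $0$ one has
\begin{equation}\label{eq:degree}
 \deg(\gamma_{X_s})\;=\;\deg(\gamma_{X_0})+\sum_Z m_Z\deg(\gamma_Z).
\end{equation}
We call $Z$ \emph{vertical} if $m_Z>0$.

For the second fact, let $B_Z$ be the identity component of the stabilizer of an irreducible subvariety $Z\subsetneq A_0$. Then $\deg(\gamma_Z)>0$ iff $B_Z=0$ iff $Z$ is of general type, see~\cite[th.~1]{Weissauer} and~\cite[prop.~1.6]{CK}. Write $B^\perp\subset V$ for the annihilator of $\Lie(B)$. Applying this fact to $Z/B_Z$, we see that $\gamma_Z$ has image $\bbP B_Z^\perp$ and that its general fiber over this image is a finite union of $B_Z$-orbits.

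The following extends~\cite[prop.~3.1]{CK}. Its proof is the integral dependence argument of~\cite{KT}.

\begin{prop}\label{prop:lci}
Let $Z$ be a new component of $\Sing(X_0)$. If $X_0$ is a local complete intersection at a general point of $Z$, then $Z$ is vertical.
\end{prop}

\begin{proof}
Suppose not. Then no vertical subvariety contains $Z$. So we can choose an affine open $W\subset A$ which meets $Z$, misses all vertical subvarieties, and on which $X\to S$ is smooth away from $Z$. By flatness we may also assume that the ideal of $X\cap W$ is generated by $f_1,\dots,f_c$, where $c$ is the codimension. The relative differentials give a morphism
\[
 \pi:\quad (X\cap W)\times\bbC^c\;\longrightarrow\;\Lambda_{X/S}|_W,\qquad (p,\lambda)\;\mapsto\;\Bigl(p,\sum_i\lambda_i\,df_i(p)\Bigr),
\]
which is an isomorphism over the complement of $Z$. By the choice of $W$, the preimage of $Z$ in the target is nowhere dense in the fiber over $0$, so it has codimension at least two. Hence the functions $\lambda_i$ extend to the normalization of the target. They are therefore integral over its coordinate ring, and $\pi$ is finite. But at $p\in Z\cap W$ the $df_i(p)$ are linearly dependent, so $\pi$ contracts a line.
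\end{proof}

Together with~\eqref{eq:degree} this proves theorem~\ref{thm:jump}(a). For other singularities the proposition can fail. The local reason is the dual defect of the Segre variety $\bbP^1\times\bbP^2$; see~\cite{Rangachev} for a study of singularities with small conormal fibers.

\begin{ex}\label{ex:determinantal}
Let $L$ be a very ample line bundle on an abelian fivefold $A_0$. Let $M_0,M_1$ be $2\times 3$ matrices of sections of $L$, general subject to the condition that $M_0$ vanishes at the origin. Put
\[
 X\;=\;\{(p,s)\in A_0\times\bbC\mid \operatorname{rk}(M_0(p)+sM_1(p))\leq 1\}.
\]
Near $s=0$ this is a flat family of Cohen-Macaulay threefolds, and by Bertini's theorem $X_0$ is smooth away from the origin. At $(0,0)$ the six matrix entries are local coordinates, in which $X$ is the cone of matrices of rank at most one. All covectors in the conormal variety $\Lambda_X$ of this cone are matrices of rank at most one, whereas $ds$ has rank two by genericity.

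So the nearby fibers $X_s$ are smooth, and the origin is a new component of $\Sing(X_0)$. Moreover, near $(0,0)$ the projection along $ds$ is finite on $\Lambda_X$, with image $\Lambda_{X/S}$. The fiber of $\Lambda_{X/S}$ over $(0,0)$ thus has dimension at most four. Hence the origin is not vertical, and by~\eqref{eq:degree} the Gauss degree is constant.
\end{ex}

\section{Components with a stabilizer}\label{sec:stabilizer}

In this section we assume that all components of a general fiber $X_s$ are of general type.

\begin{prop}\label{prop:minimal}
Let $Z$ be a vertical subvariety such that $B=B_Z$ is minimal with respect to inclusion among the groups $B_{Z'}$ for all vertical $Z'$. If $B\neq 0$, then no vector in $\Lie(B)$ is admissible for $X_0$.
\end{prop}

This implies theorem~\ref{thm:jump}(b). Indeed, the given component $Z$ is vertical by proposition~\ref{prop:lci}. Choose a vertical $Z'$ for which $B_{Z'}\subset B_Z$ is minimal. Then proposition~\ref{prop:minimal} shows $B_{Z'}=0$, so the degree drops by~\eqref{eq:degree}.

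For the proof of the proposition, suppose that $\Lie(B)$ contains an admissible vector. Admissibility is a Zariski open condition on $v$ by the semicontinuity of fiber dimensions: it says that $\dim G_v\leq g-2$, and that the points of $G_v$ over $\Sing(X_0)$ with a tangent space of dimension $>g-2$ form a set of dimension $<g-2$. So $\Lie(B)$ has a basis $v_1,\dots,v_b$ of admissible vectors. Extend it to a basis of $V^\vee$, and denote the dual basis of invariant relative one-forms by $dx_1,\dots,dx_b,dy_1,\dots,dy_{g-b}$. We write elements of $V$ as
\[
 \xi\cdot dx+\eta\cdot dy\qquad\text{with}\qquad \xi\in\bbC^b,\ \eta\in\bbC^{g-b},
\]
so that $B^\perp=\{\xi=0\}$ and $G_{v_j}=\{\xi_j=0\}$.

We first pass to a slice. Fix a general $\eta$, and let $Y\subset A\times\bbC^b$ be the fiber over $[\eta]$ of the morphism
\[
 \bbP\Lambda_{X/S}\setminus\{\eta=0\}\;\longrightarrow\;\bbP B^\perp,\qquad (p,[\xi:\eta])\;\mapsto\;[\eta].
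\]
Let $M\subset Y_0$ be the corresponding fiber for $\bbP\Lambda_{X_0}$. Since $\eta$ is general, we have:\smallskip
\begin{enumerate}
\item[(i)] $Y$ is reduced of pure dimension $b+1$, and each of its components is generically finite over $\bbC^b\times S$. This uses our assumption on $X_s$.\smallskip
\item[(ii)] The morphism $Y\to S$ is smooth at the generic points of $M$.\smallskip
\item[(iii)] Each $\xi_j$ cuts out a divisor on $M$ which is generically reduced along its components over $\Sing(X_0)$.\smallskip
\item[(iv)] The relative one-form $\xi\cdot dx+\eta\cdot dy$ vanishes on a dense open subset of $Y$, by the definition of conormal bundles.\smallskip
\end{enumerate}

Let $O$ be one of the $B$-orbits in $\gamma_Z^{-1}([0:\eta])$. It is an irreducible component of $Y_0$, and every other component which meets it belongs to $M$. To see this, let $Z'\neq Z$ be vertical and suppose that $\bbP\Lambda_{Z'}$ meets $O$. Then $B_{Z'}^\perp$ contains a general point of $B^\perp$, so $B_{Z'}\subset B$, and equality holds by minimality. But then $\bbP\Lambda_{Z'}\cap\bbP\Lambda_Z$ is a proper closed $B$-stable subset of $\bbP\Lambda_Z$, and it misses the general orbit $O$.

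Next we choose a scale. After a finite base change of $S$, we may assume that the normalization $\widetilde Y$ of $Y$ has a reduced fiber over $0$. Let $t$ be a local parameter at $0$, and let $F_1,\dots,F_r$ be the components of $\widetilde Y_0$ which map onto $O$. The function $\xi$ vanishes on each of them. Let $a_i\geq 1$ be the largest integer such that in the local ring of $\widetilde Y$ at $F_i$ we have
\[
 \xi\;\equiv\;c_i(t)\pmod{t^{a_i}}\qquad\text{for some}\quad c_i\in t\,\bbC[t]^b .
\]
It exists because the relative differential of $\xi$ is divisible by $t^{a_i}$ and is nonzero by~(i). Number the components so that $a=a_1$ is the smallest of the $a_i$, and put
\[
 \sigma\;=\;(\sigma_1,\dots,\sigma_b)\;=\;t^{-a}\,(\xi-c_1(t)).
\]
Then $\sigma$ is regular at the generic point of $F_1$, and by the maximality of $a_1$ its restriction to $F_1$ is \emph{not constant}. At the generic point of any $F_i$, each $\sigma_j$ is the sum of a regular function and a Laurent polynomial in $t$. Let $F$ be the normalization of $F_1$.

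\begin{lem}\label{lem:poles}
Each $\sigma_j$ has at most simple poles on $F$.
\end{lem}

\begin{proof}
Let $\Delta\subset F$ be a prime divisor. Its image $\overline\Delta\subset O$ is a divisor since $F\to O$ is finite. Choose $b-1$ local holomorphic functions on $A$ which restrict to coordinates on a smooth open piece of $\overline\Delta$. Let $p\in\widetilde Y$ be the image of a general point of $\Delta$ over this piece, and let $\Sigma\subset\widetilde Y$ be the germ at $p$ of the level set of these functions. The fiber $\Sigma_0$ is a curve with branches of two kinds:\smallskip
\begin{itemize}
\item There are branches on the $F_i$. One of them is the image of a smooth curve in $F$ transversal to $\Delta$.\smallskip
\item There is at most one branch over $M$, and on it $\xi_j$ is a local coordinate. Indeed, such a branch can only occur if $\overline\Delta\subset M$. In that case (iii) shows that $M$ is smooth at a general point of $\overline\Delta$, with $\xi_j$ a local equation for $\overline\Delta$. So the level set in $M$ is a smooth curve with coordinate $\xi_j$, and by (ii) it has only one lift to $\widetilde Y$.\smallskip
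\end{itemize}
Since $p$ is general, $\Sigma$ is a surface which is smooth over $S$ along $\Sigma_0\setminus\{p\}$. Intersect it with a small closed ball around $p$. For $0<|t|\ll 1$ the fiber $\Sigma_t$ is then a compact complex curve with boundary, having one boundary circle near each branch of $\Sigma_0$.

For general $\lambda\in\bbC$ we compute the winding numbers along these circles of the function $\sigma_j-\lambda$, which is holomorphic on $\Sigma_t$. For the branch over $M$ we get $1$, because $t^a(\sigma_j-\lambda)$ tends to $\xi_j$. For a branch on $F_i$ there are two cases. If the Laurent polynomial above has a pole, then it dominates the regular summand and the winding number is $0$. Otherwise $\sigma_j$ restricts to a meromorphic function on the branch, and the winding number is minus its pole order at $p$.

By the argument principle the sum of the winding numbers is nonnegative. Hence the pole order on any branch on $F_1$ is at most one.
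\end{proof}

The next lemma contradicts the choice of $\sigma$ and thereby finishes the proof of proposition~\ref{prop:minimal}.

\begin{lem}
The function $\sigma$ is constant on $F$.
\end{lem}

\begin{proof}
Let $F^\circ\subset F_1$ be a dense open subset along which $\widetilde Y\to S$ is smooth and $\sigma$ is regular. Consider the one-form $\beta=\sigma\cdot dx$ on $F^\circ$. On the nearby fibers, (iv) gives
\[
 \sigma\cdot dx\;=\;-\,t^{-a}\bigl(c_1(t)\cdot dx+\eta\cdot dy\bigr),
\]
and the right hand side is the pullback of an invariant form on $A_t$. So $\beta$ is closed, being a limit of closed forms.

Any one-cycle in $F^\circ$ can be moved into the nearby fibers. If its image in $O$ is homologous to zero, then so are the images of the moved cycles in $A_t$, and in the limit the period of $\beta$ vanishes. Thus the cohomology class of $\beta$ comes from $H^1(O,\bbC)$. In other words
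\[
 \beta\;=\;\omega'+\overline{\omega''}+dh
\]
for invariant holomorphic one-forms $\omega',\omega''$ on $O$ and a function $h$ on $F^\circ$.

By lemma~\ref{lem:poles} the closed form $\beta$ has at most simple poles, so its poles are logarithmic. Its residues are periods over loops which are contractible in $O$, hence they vanish. So $\beta$ is holomorphic on the smooth locus of $F$, and $h$ extends to that locus. Near any point of $F$, the sum of $h$ and a local primitive of $\overline{\omega''}$ is holomorphic on the smooth locus and extends by normality. Therefore $h$ is pluriharmonic on a resolution of the compact variety $F$, hence constant. Comparing types we get $\sigma\cdot dx=\omega'$. Since $F\to O$ is generically \'etale and the $dx_j$ are a basis of the invariant forms on $O$, the claim follows.
\end{proof}

Admissibility holds for the simplest singularities along an abelian subvariety of any dimension:

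\begin{ex}
Let $D$ be an irreducible ample divisor whose singular locus is a simple abelian subvariety $B$. Write a local equation as $q_x(y)+O(|y|^3)$, where $x$ runs along $B$ and $q_x$ is a quadratic form in the normal coordinates. Suppose that the divisor of $\det(q_x)$ on $B$ is nonempty and reduced. Then a general $v\in\Lie(B)$ is admissible.

Indeed, for general $v$ any component of $G_v$ over $B$ is a divisor in $\bbP\Lambda_B$. Outside codimension two in $B$, the local normal forms of $D$ are $\sum y_i^2$ and $x_1y_1^2+\sum_{i>1}y_i^2$. For neither of them does $\Lambda_D$ contain a whole fiber of $\Lambda_B$, so our component dominates $B$. Over a general point of $B$ the variety $\bbP\Lambda_D$ is the blowup of $D$ along $B$. There $G_v$ is reduced along the exceptional divisor unless $\partial_vq_x$ is proportional to $q_x$. If this happened for general $v$, then $q_x$ would be a function times a constant form, and $\det(q_x)$ would not be reduced.
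\end{ex}

\section{Divisors of constant Gauss degree}\label{sec:example}

We now prove theorem~\ref{thm:example}. We will use that for an ample divisor $D$ with isolated singularities,
\begin{equation}\label{eq:teissier}
 \deg(\gamma_D)\;=\;D^g-\sum_{p\in\Sing(D)}(\mu_p+\mu'_p),
\end{equation}
where $\mu_p$ and $\mu'_p$ are the Milnor numbers of $D$ and of a general hyperplane section through $p$. Indeed, by~\cite[sect.~2]{CGS} the local correction is the multiplicity of the Jacobian ideal in $\scrO_{D,p}$, which is $\mu_p+\mu'_p$ by~\cite[ch.~II, sect.~1]{Teissier}.

Put $n=g-1$ and $k=2n$, and fix distinct $e_1,\dots,e_n\in\bbC$. For each $j$ consider the double cover of the $x$-line given by
\[
 x-e_j\;=\;u+u',\qquad uu'\;=\;t^2 .
\]
Symmetric polynomials in $u,u'$ will be regarded as polynomials in $x$. All coefficients below are algebraic functions of $t$ which are holomorphic at $t=0$.

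\begin{lem}\label{lem:polynomials}
There are monic polynomials $\phi_1(u),\dots,\phi_n(u)$ and $R(x)$ of degree $k$, which for $t=0$ become $\phi_j=u^k$ and $R=\prod_j(x-e_j)^2$, such that
\[
 \frac{d\phi_j}{du}(\pm t)\;=\;0\qquad\text{and}\qquad \phi_j(u)\,\phi_j(u')\;=\;\varepsilon_j(t)\,t^{2k-2}R(x)\quad\text{with}\quad\varepsilon_j(0)\neq 0 .
\]
\end{lem}

\begin{proof}
Take unknowns $\alpha_j^\pm$ close to $\pm\sqrt{k/(k-2)}$, and let $R$ have the $k$ roots
\[
 x_j^\pm\;=\;e_j+t\,(\alpha_j^\pm+1/\alpha_j^\pm).
\]
For all $i,j$ we choose a solution $\rho=\rho_{ji}^\pm$ of $\rho+t^2/\rho=x_i^\pm-e_j$. For $i=j$ take $t\alpha_j^\pm$, and for $i\neq j$ take the solution which is $t^2$ times a unit. Put $\phi_j(u)=\prod_{i,\pm}(u-\rho_{ji}^\pm)$. The product formula then follows from $(u-\rho)(u'-\rho)=-\rho\,(x-x_i^\pm)$.

It remains to make the derivative of $t^{-k}\phi_j(tU)$ vanish at $U=\pm1$. For $t=0$ this polynomial is $U^{k-2}(U^2+\beta_jU+\delta_j)$, where the quadratic factor has the roots $\alpha_j^\pm$. The conditions become
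\[
 k\pm(k-1)\beta_j+(k-2)\delta_j\;=\;0 .
\]
They have the nondegenerate solution $\beta_j=0$, $\delta_j=-k/(k-2)$, for which the two roots are distinct. So the implicit function theorem applies.
\end{proof}

The polynomial $r_j(x)=\phi_j(u)^2+\phi_j(u')^2$ is monic of degree $2k$, and it equals $(x-e_j)^{2k}$ for $t=0$. Our local model is
\[
 f\;=\;t^{4k-4}R(x)^2+\sum_{j=1}^n\varepsilon_j^{-2}\bigl(y_j^4-r_j(x)\,y_j^2\bigr),
\]
viewed as a family of sections of $\scrO(2k)$ on $\bbP^1\times\bbC^n$.

\begin{lem}\label{lem:many}
For each $j$ and small $t\neq 0$, the hypersurface $f=0$ has isolated singular points which tend to $(e_j,0)$ as $t\to 0$ and satisfy $\sum(\mu_p+\mu'_p)\geq 8k+4$.
\end{lem}

\begin{proof}
On the plane where $y_i=0$ for all $i\neq j$, the function $\varepsilon_j^2f$ restricts to
\[
 P\;=\;\bigl(y_j^2-\phi_j(u)^2\bigr)\bigl(y_j^2-\phi_j(u')^2\bigr)\;=\;y_j^4-r_jy_j^2+c,\qquad c=\varepsilon_j^2\,t^{4k-4}R^2 .
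\]
The discriminant $16\,c\,(r_j^2-4c)^2$ is nonzero, and $4+8k$ of its zeros tend to $e_j$. The curve $P=0$ is parametrized by $x=e_j+u+t^2/u$ and $y_j=\pm\phi_j(u)$. Since $d\phi_j/du$ vanishes at $\pm t$, the slope $dy_j/dx$ is finite on every branch. So at a point of multiplicity $m$ the curve meets the line $x=\mathrm{const}$ with multiplicity $m$, and by~\cite[ch.~II, prop.~1.2]{Teissier} the intersection number of $P$ and $\partial P/\partial y_j$ there is $\mu+m-1$. Summing over the singular points that tend to $(e_j,0)$, we get $\sum(\mu+m-1)=8k+4$.

Near each such point, $f$ is equivalent to $P+\sum_{i\neq j}y_i^2$. This has the same Milnor number as $P$, and the splitting lemma shows $\mu'\geq m-1$.
\end{proof}

To globalize the model, let $x:E\to\bbP^1$ be a double cover by an elliptic curve which is unramified over the $e_j$. Let $A'$ be an abelian variety of dimension $n$ with local parameters $y_1,\dots,y_n$ at the origin, and put
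\[
 A_0\;=\;E\times A'\;\supset\;Z\;=\;E\times\{0\}.
\]
We pass to a smooth pointed curve $S$ over the $t$-line on which $f$ is defined and the singular points from lemma~\ref{lem:many} are given by sections. Their $y$-coordinates define sections of $A'\times S$ through the origin. Let $T\subset A'\times S$ be the schematic union of the $m$-th infinitesimal neighborhoods of these sections and of the zero section, for some $m\geq 8k+6$. It is finite and flat over $S$, and $T_0$ is supported at the origin.

Take a sufficiently ample line bundle $N$ on $A'$, trivialized near the origin, and put $L=x^*\scrO(2k)\boxtimes N$. After shrinking $S$ we find a family $\tilde f$ of global sections of $L$ which agrees with $f$ on $E\times T$. We can choose it so that $\tilde f_0$ is general among the sections which agree with $f_0$ on $E\times T_0$. Let $D_s\subset A_0$ be the divisor of $\tilde f_s$.

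By Bertini's theorems $D_0$ is irreducible and $\Sing(D_0)=Z$. Near a general point of $Z$, the only critical point of $\tilde f$ in the variables $y$ is $y=0$, with critical value $t^{4k-4}R(x)^2$. So $Z$ is new, and it follows that $\Sing(D_s)$ is finite for $s\neq0$ near $0$. In particular these $D_s$ are irreducible. By finite determinacy, each singularity from lemma~\ref{lem:many} occurs twice on $D_s$. Hence~\eqref{eq:teissier} gives
\[
 \deg(\gamma_{D_s})\;\leq\;L^g-2n(8k+4)\;=\;L^g-16nk-4k .
\]
Since $\deg(\gamma_{D_0})\leq\deg(\gamma_{D_s})$ by~\eqref{eq:degree}, theorem~\ref{thm:example} now follows from the next lemma.

\begin{lem}
We have $\deg(\gamma_{D_0})=L^g-16nk-4k$.
\end{lem}

\begin{proof}
Apply~\eqref{eq:degree} to the smoothing $\tilde f_0=sh$ given by a general $h\in H^0(A_0,L)$. As $\deg(\gamma_Z)=0$, we get $\deg(\gamma_{D_0})=L^g-\sum_{p\in Z}m_p$. The multiplicity $m_p$ can be computed in any local analytic coordinates. It is the number of points on the nearby fiber which tend to $p$ and have a given general conormal direction. The quadratic part of $\tilde f_0$ in $y$ is nondegenerate except at the $2n$ points of $Z$ over $e_1,\dots,e_n$, and $h|_Z$ has $4k$ simple zeros away from these points. So there are three cases.

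If the quadratic part is nondegenerate and $h(p)\neq0$, the Morse lemma puts the family in the form $\sum y_i^2=s$. This is independent of $x$, so $m_p=0$.

If $h(p)=0$, the family has the form $\sum y_i^2=sx$, and $m_p=1$.

If $p$ lies over some $e_j$, we split off the nondegenerate variables and absorb units into the coordinates. The family becomes
\[
 H\;:=\;y^4-x^{2k}y^2+z_1^2+\cdots+z_{n-1}^2\;=\;s .
\]
Away from $Z$, the points where $dH$ is proportional to $a\,dx+dy+\sum c_i\,dz_i$ are given by
\[
 2ay^2+kx^{2k-1}y-ax^{2k}=0\qquad\text{and}\qquad az_i=-c_ik\,x^{2k-1}y^2 .
\]
This curve has two smooth branches $y=\pm x^k/\sqrt2+\cdots$, and on each of them $H$ vanishes to order $4k$. So $m_p=8k$.

Altogether $\sum m_p=4k+2n\cdot 8k$.
\end{proof}

\section{Application to the Schottky problem}\label{sec:schottky}

Let $C$ be a smooth projective curve of genus $g$. We identify the theta divisor of its Jacobian with $W_{g-1}\subset\Pic^{g-1}(C)$, so that $V=H^0(C,K)$ and $\Sing(\Theta)=W^1_{g-1}$. For the classical results on special divisors used below we refer to~\cite{ACGH}. We begin with the hypothesis of theorem~\ref{thm:jump}(b).

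\begin{lem}\label{lem:admissible}
If $C$ is nonhyperelliptic and $g\geq5$, then every nonzero $v\in V^\vee$ is admissible for $\Theta$.
\end{lem}

\begin{proof}
The variety $\bbP\Lambda_\Theta$ is contained in the closed set of pairs $(\scrO(D),[\omega])$ with $0\leq D\leq\operatorname{div}(\omega)$ and $\deg D=g-1$, and the two agree over a general $\omega$~\cite{Andreotti}. So $\gamma_\Theta$ is finite. It is \'etale over $[\omega]$ if $\operatorname{div}(\omega)$ is reduced and no two of its subdivisors of degree $g-1$ are linearly equivalent. It will be enough to verify these two properties for a general member of the hyperplane $v^\perp\subset|K|$.

This linear system has at most one base point, which is then simple. So its general member $p_1+\cdots+p_{2g-2}$ is reduced. If the second property fails, then locally on the linear system we have an identical relation
\[
 \sum_i\epsilon_ip_i\;\sim\;0\qquad\text{with}\quad\epsilon_i\in\{0,\pm1\}\ \text{not all zero}.
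\]
Since $\sum\epsilon_i=0$, we get a contradiction once we show that all moving points have the same coefficient. The moving part defines a morphism $\varphi:C\to C'\subset\bbP^{g-2}$ onto a nondegenerate curve. From $\deg C'\geq g-2$ and $g\geq5$ we get $\deg\varphi\leq2$.

If $\deg\varphi=1$, then the monodromy on the moving points is the full symmetric group. Subtracting from our relation its image under a transposition gives $(\epsilon_i-\epsilon_j)(p_i-p_j)\sim0$. Since $C$ has no pencil of degree at most two, $\epsilon_i=\epsilon_j$.

If $\deg\varphi=2$, then $C'$ has degree $g-1$ and is not rational, so it is an elliptic normal curve. Let any two points of a general hyperplane section of $C'$ move in their pencil while the others stay fixed. Their preimage, say $p_1+\cdots+p_4$, moves in a pencil on $C$, which is complete by Clifford's theorem. By Riemann-Roch the four velocity vectors $\dot p_i\in V^\vee$ span a space of dimension three. So the relations $\sum\dot p_i=0$ and $\sum\epsilon_i\dot p_i=0$ are proportional, and $\epsilon_1=\cdots=\epsilon_4$.
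\end{proof}

Next we collect what we need about tangent cones. Call $z\in\Sing(\Theta)$ \emph{ordinary} if it lies on a unique component $Z$ of the singular locus and the Hessian $q_z\in\Sym^2V$ of the theta function has rank $g-\dim Z$. The following is known, see~\cite{AM,Green,SVQuadrics}. We recall how it follows from Green's theorem, which says that for a nonhyperelliptic curve the tangent cones at the double points of $\Theta$ span all quadrics through the canonical curve.

\begin{lem}\label{lem:quadrics}
The Hessians at the ordinary points span a subspace of $\Sym^2V$ of codimension $3g-3$ if $C$ is nonhyperelliptic with $g\geq5$, and of codimension $2g-1$ if $C$ is hyperelliptic with $g\geq3$.
\end{lem}

\begin{proof}
At a point $L\in W^1_{g-1}$ with $h^0(L)=2$, the tangent cone is the determinant of the multiplication $H^0(L)\otimes H^0(K-L)\to V$, viewed as a $2\times 2$ matrix with entries in $V$.

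Let $C$ be nonhyperelliptic. Every component $Z$ of $W^1_{g-1}$ has dimension $g-4$, and its general point $L$ has $h^0(L)=2$. We claim that the multiplication is injective at $L$. Write $L=M+F$, where $F$ is the base divisor and $e=\deg M$. If the claim fails, then $h^0(K-2M-F)>0$ by the base point free pencil trick. By Martens' theorem $M$ depends on at most $e-3$ parameters. So for fixed $M$ the divisor $F$ depends on $g-1-e=\deg F$ parameters, and it is general. Hence $h^0(K-2M)\geq g-e$, which means $h^0(2M)\geq e+1$. Clifford's theorem forces $2M=K$, so $L$ is a theta characteristic. This is impossible since $\dim Z>0$. Thus the ordinary points are dense in $\Sing(\Theta)$, and by Green's theorem their Hessians span the quadrics through the canonical curve. These have codimension $3g-3$ by Noether's theorem.

Let $C$ be hyperelliptic. Then $\Sing(\Theta)=g^1_2+W_{g-3}$, and $V$ is the space of binary forms of degree $g-1$ in variables $s,t$. At a general singular point the tangent cone is the quadric $(s^2f)\cdot(t^2f)-(stf)^2$ of rank three, with $f$ a general form of degree $g-3$. As a symmetric form in two sets of variables this is a multiple of $(st'-s't)^2f(s,t)f(s',t')$. These span a space of dimension $\binom{g-1}{2}=\binom{g+1}{2}-(2g-1)$.
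\end{proof}

We regard $\scrG_d$ as a reduced subvariety of a fine moduli space of ppav's with level structure and a universal theta divisor. This space is locally isomorphic to the Siegel upper half space, with cotangent space $\Sym^2V$.

\begin{prop}\label{prop:tangent}
Let $C$ be as in lemma~\ref{lem:quadrics}, and put $d=\deg(\gamma_\Theta)$. Then the Hessian at any ordinary point annihilates the Zariski tangent space of $\scrG_d$ at the Jacobian of $C$.
\end{prop}

\begin{proof}
Let $\tau_0$ be the period matrix of $C$, and let $z$ be an ordinary point on a component $Z$ of codimension $c$ in the Jacobian. By the Morse lemma with parameters there are relative coordinates $(y,w)\in\bbC^c\times\bbC^{g-c}$ centered at $z$ in which
\[
 \theta\;=\;y_1^2+\cdots+y_c^2+h(w,\tau).
\]
For dimension reasons $Z$ is locally given by $y=0$.

Let $S\to\scrG_d$ be a morphism from a smooth curve which sends $0$ to $\tau_0$. Its general member has an irreducible theta divisor, and the Gauss degree does not drop at $0$. By theorem~\ref{thm:jump} the component $Z$ is therefore not new. Here we use case (b) and lemma~\ref{lem:admissible} if $C$ is nonhyperelliptic. If $C$ is hyperelliptic we use case (a), as $Z$ is a translate of $W_{g-3}$.

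It follows that $h(w,\tau(s))$ vanishes identically. Otherwise we could write it as $s^mh_1(w,s)$ with $h_1(w,0)\not\equiv0$. The singular points for $s\neq0$ would then lie in the closed set $\{y=h_1=0\}$, which does not contain $Z$.

This holds for all curves $S$, so the function $\tau\mapsto h(0,\tau)$ vanishes on the germ of $\scrG_d$ at $\tau_0$, as one sees on a resolution of singularities. Since $z$ is a singular point of $\Theta$, the differential of this function at $\tau_0$ is $d_\tau\theta(z,\tau_0)$. By the heat equation this is a nonzero multiple of $q_z$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:schottky}]
Both loci are irreducible. Their boundary in $\scrA_g$ consists of products, which have Gauss degree zero, and in case (a) also of hyperelliptic Jacobians. So both are closed in $\scrG_d\setminus\scrG_{d-1}$. It remains to show that they contain a neighborhood in $\scrG_d$ of each of their points.

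Let $C$ be nonhyperelliptic with $g\geq5$, or hyperelliptic. By lemma~\ref{lem:quadrics} and proposition~\ref{prop:tangent}, the tangent space of $\scrG_d$ at its Jacobian has dimension at most $3g-3$, respectively $2g-1$. This is the dimension of the locus in question. So on the fine moduli space $\scrG_d$ is smooth at this point and locally equal to that locus.

For $g=3$ the nonhyperelliptic Jacobians are open in $\scrA_3$. Finally let $g=4$ and $d=20$. By~\cite[sect.~4]{CGS}, if an indecomposable ppav of dimension four is not a Jacobian, then the only singularities of its theta divisor are nodes at vanishing theta nulls, and each lowers the Gauss degree $24$ by two. If such a ppav lies in $\scrG_{20}$, it therefore has at least two vanishing theta nulls. This is a closed condition. It fails for a nonhyperelliptic curve of genus four, since a vanishing theta null on such a curve is its only $g^1_3$.
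\end{proof}

We end with the consequence of theorem~\ref{thm:jump} for other Andreotti-Mayer loci.

\begin{cor}\label{cor:AM}
Let $\scrN$ be an irreducible component of $\scrN_c$ whose general member $(A,\Theta)$ is indecomposable. Suppose that $\Sing(\Theta)$ has a component $Z$ of dimension at least $c$ such that each nonzero abelian subvariety stabilizing $Z$ has an admissible tangent vector. Then $\scrN$ is an irreducible component of $\scrG_d$ for $d=\deg(\gamma_\Theta)$.
\end{cor}

\begin{proof}
We have $\scrN\subset\scrG_d$, and $(A,\Theta)$ lies on no other component of $\scrN_c$. Take a curve through this point which is not contained in $\scrN$. Its nearby members have a singular locus of dimension less than $c$, so $Z$ is new. By theorem~\ref{thm:jump} the curve is not contained in $\scrG_d$.
\end{proof}

\end{document}
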